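\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Optimal growth of Sobolev norms]{Optimal growth of Sobolev norms for the one-dimensional nonlinear Schr\"odinger equation with harmonic trapping and its resonant systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth exponent of the Sobolev norms $H^\sigma(\R)$, $\sigma>1$, for four Hamiltonian equations on the line: the quintic continuous resonant equation, the cubic resonant system of the harmonic oscillator, and the cubic and quintic NLS with harmonic trapping, the last two being observed at the revival times of the trap. For finite energy solutions the exponent is $(\sigma-1)/3$. No solution exceeds it, generic solutions attain it along a sequence of times, and explicit smooth data of arbitrarily small size attain it at all large times. Moreover, every finite energy datum in $H^\infty$ which is not a Schwartz function has high Sobolev norms that grow polynomially along a sequence of times. The lower bounds come from a monotonicity formula expressing a slow rotation of the tails of the solution in phase space.
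\end{abstract}

\maketitle

\section{Introduction}

\noindent
Bourgain \cite{Bo00} asked whether solutions of the nonlinear Schr\"odinger equation (NLS) can have unbounded Sobolev norms when dispersion to infinity is prevented, and how fast these norms can grow. Much of the progress on this question has come from resonant systems. They underlie the large finite growth found on $\mathbb T^2$ in \cite{CKSTT}, and the unbounded orbits found for the resonant equation on $\mathbb T^2$ \cite{Ha} and for NLS on $\R\times\mathbb T^d$ \cite{HPTV}. Generic solutions of the Szeg\H{o} equation are unbounded \cite{GG}, and Chen \cite{Che} has recently constructed unbounded solutions of the cubic NLS on $\mathbb T^2$ itself. With a harmonic trap on $\R^2$, unbounded orbits are known for a system of coupled lowest Landau level equations \cite{ST} and for NLS with an additional time-dependent potential \cite{Cha}. Polynomial upper bounds in dimensions two and three are proved in \cite{PTV,SZZ}.

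Fennell \cite{Fe} studied the resonant systems of the cubic and quintic NLS with harmonic trapping in dimension one. The cubic system is the modified scattering limit of \cite{HT}. The quintic system is the one-dimensional continuous resonant equation (CR), which describes NLS on a large circle \cite{FGH,BGHS}. Fennell proved that both are globally wellposed in every space $H^\sigma(\R)$, $\sigma\ge0$, by an argument that allows exponential growth. To our knowledge it has remained open whether any of their solutions is unbounded in these spaces.

We show that unbounded growth is the rule, and we find its optimal rate. Up to logarithms, the same results hold for the trapped NLS itself, for all times and for large data.

\subsection{Presentation of the equations}

Let $H=-\partial_x^2+x^2$, $k\in\{1,2\}$ and $\lambda=\pm1$, and consider
\begin{equation}\label{eq:trap}
iu_t=Hu+\lambda|u|^{2k}u,\qquad x\in\R .
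\end{equation}
The profile $f(t)=e^{itH}u(t)$ solves
\begin{equation}\tag{NLS}
if_t=\lambda\NN_t(f),\qquad \NN_t(f)=e^{itH}\big(|e^{-itH}f|^{2k}e^{-itH}f\big).
\end{equation}
At the revival times $t\in\frac\pi2\mathbb Z$, the functions $f(t)$ and $u(t)$ agree up to a phase and a reflection. The resonant system is
\begin{equation}\tag{RS}
if_t=\frac{2\lambda}{\pi}\int_{-\pi/4}^{\pi/4}\NN_r(f)\,dr .
\end{equation}
For $k=2$ this is CR.

The energy space is $\Sigma=\{f\in H^1:xf\in L^2\}$. For (NLS) with $k=2$ and $\lambda=-1$ we restrict throughout to data with $\|f_0\|_2^2<\sqrt3\pi/2$, the threshold of \cite{We}. With this convention both equations are globally wellposed in $\Sigma$, conserve the $L^2$ norm, and have solutions bounded in $\Sigma$. For (NLS) this is the classical consequence of conservation of energy. For (RS) it is in \cite{Fe}, where it is also shown that (RS) is globally wellposed in $L^2$ and that CR conserves $\|\partial_xf\|_2$.

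In order to state results for both equations at once, we set
\[
\ell(R)=1\ \text{ for (RS)},\qquad \ell(R)=\log(2+R)\ \text{ for (NLS)}.
\]

\subsection{Obtained results}

Below, $f$ is the solution of (NLS) or (RS) with datum $f_0$, and $\sigma>1$.

\subsubsection{An upper bound}

\begin{thm*}[Theorem \ref{thm:upper}]
If $f_0\in\Sigma\cap H^\sigma$, then for $t\ge1$,
\begin{equation}\label{eq:upper}
\|f(t)\|_{H^\sigma}\lesssim\|f_0\|_{H^\sigma}+\big(t\,\ell(t)\big)^{(\sigma-1)/3}.
\end{equation}
The same statement holds with the norm $\|\jap{x}^\sigma f\|_2$ in place of the $H^\sigma$ norm. For CR, \eqref{eq:upper} holds for all $f_0\in H^\sigma$.
\end{thm*}

In particular, solutions of \eqref{eq:trap} with $H^{\sigma/2}u(0)\in L^2$ satisfy $\|H^{\sigma/2}u(t)\|_2\lesssim(t\log t)^{(\sigma-1)/3}$ for $t\ge2$.

\subsubsection{Growth for all smooth data outside the Schwartz class}

\begin{thm*}[Theorem \ref{thm:every}]
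Suppose that $f_0\in\Sigma\cap H^\infty$ is not a Schwartz function, so that
$a=\sup\{r:\jap x^rf_0\in L^2\}$ lies in $[1,\infty)$. Then
\begin{equation}\label{eq:every}
\limsup_{t\to\infty}\frac{\log\|f(t)\|_{H^\sigma}}{\log t}\ge\frac{\sigma-a}{3}.
\end{equation}
If in addition $\|f_0\|_{L^2(R\le|x|\le2R)}=R^{-a+o(1)}$, then \eqref{eq:every} holds with $\liminf$ in place of $\limsup$.
\end{thm*}

The two theorems give explicit solutions with the maximal exponent. For any amplitude $\alpha\neq0$, however small,
\[
f_0(x)=\frac{\alpha}{(1+x^2)^{3/4}\log(2+x^2)}
\quad\Longrightarrow\quad
\|f(t)\|_{H^\sigma}=t^{\frac{\sigma-1}3+o(1)}\ \text{ as }t\to\infty,\ \text{ for every }\sigma>1 .
\]
In the large box interpretation of CR the unknown is the spectrum $\hat f$. The initial spectrum $e^{-|\xi|}$ has $a=3/2$, so its $H^\sigma$ norms tend to infinity polynomially for all $\sigma>3/2$.

\subsubsection{Transfer of kinetic energy and generic growth}

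\begin{thm*}[Theorem \ref{thm:generic}]
\begin{enumerate}[label=(\roman*)]
\item Let $f_0,\phi\in C_c^\infty(\R)$ be nonzero, and let $f^R$ be the solution with datum $f_0+R^{-1}\phi(\cdot-3R)$. There is $c>0$ such that, for all large $R$ and some $t_R\sim R^3\ell(R)^{-7}$,
\begin{equation}\label{eq:transfer}
\int_{|\xi|\ge cR\ell(R)^{-7}}\xi^2\,|\widehat{f^R}(t_R,\xi)|^2\,d\xi\ge c\,\ell(R)^{-14}.
\end{equation}
\item Let $\psi(t)>0$ tend to $0$ as $t\to\infty$. For all $f_0$ in a dense $G_\delta$ subset of $\Sigma\cap H^\sigma$,
\begin{equation}\label{eq:generic}
\limsup_{t\to\infty}\frac{\|f(t)\|_{H^\sigma}}{\psi(t)\,\ell(t)^{-7\sigma}\,t^{(\sigma-1)/3}}=\infty .
\end{equation}
For (RS) this also holds on a dense $G_\delta$ subset of $H^\sigma$.
\end{enumerate}
\end{thm*}

For the resonant systems $\ell=1$. Part (i) then says that a perturbation tending to zero in every $H^\sigma$ carries a fixed amount of kinetic energy to arbitrarily high frequencies. Part (ii) says that the bound $O(t^{(\sigma-1)/3})$ cannot be improved by any prescribed factor tending to zero.

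For $k=2$ and $\lambda=1$, the map $f(-\pi/4)\mapsto f(\pi/4)$ defined by (NLS) is the scattering operator of the quintic NLS on $\R$ without potential (see Section \ref{sec:passage}). The initial time plays no role in our proofs, so the theorems also describe the iterates of that operator.

Our lower bounds concern the ordinary spaces $H^\sigma(\R)$. These are the spaces of the wellposedness theory in \cite{Fe}, and for CR they correspond to the Sobolev spaces on the large circle. We do not obtain unbounded orbits for the norms $\|H^{\sigma/2}f\|_2$. Whether such orbits exist in dimension one, and whether Schwartz data can have unbounded $H^\sigma$ norms, are not settled here.

\subsubsection{The mechanism}

A wave packet at distance $R$ from the origin of the phase plane crosses the bulk of the solution once in each half period. At every crossing it is displaced along its orbit by about $R^{-2}$, as in the classical position shift of colliding solitons. The displacement has a fixed sign, whatever the bulk is doing. A tail initially at $|x|\sim R$ therefore acquires the frequency $t/R^2$. All other interactions act at scale $R$ at the rate $R^{-3}$, so this process can be followed up to times $t\approx R^3$.

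To prove the bound $R^{-3}$ we combine a normal form with bilinear estimates, in the tradition of \cite{Bo96,St,So,CKO}. The displacement is captured by a positive commutator. Other uses of positive commutators to produce Sobolev growth are in \cite{Ma,MM}. The passage from instability to generic growth follows an idea of \cite{Ha}.

\subsection{Plan of the article}

Section 2 puts the four equations into a common form. Section 3 contains the multilinear estimates. We prove the upper bounds in Section 4, and the monotonicity formula and the lower bounds in Section 5.

\subsection{Notations and conventions}

\begin{itemize}
\item $\jap x=(1+x^2)^{1/2}$, $\jap{f,g}=\int f\bar g$, and $\|\cdot\|_p$ is the $L^p$ norm.
\item $\F f=\hat f$ is the unitary Fourier transform, and $H^\infty=\bigcap_\sigma H^\sigma$.
\item $\zeta$ is a smooth even function with $0\le\zeta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.
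\item $M\geq1$ bounds the $\Sigma$ norm of the solution, $N\ge4$ is an integer, and $R\ge2$. Constants may depend on $M$, $N$ and $\sigma$, but never on $R$ or on time.
\item We use the two weights
\[
w_R(\xi)=\min(1,|\xi|/R)^N,\qquad \omega(\xi)=\min\big(\jap\xi,R^{1/4}\jap\xi^{3/4}\big).
\]
Note that $\omega\ge\min(|\xi|,R)$ and $\jap\xi^{3/4}\le\omega\le R^{1/N}\jap\xi^{1-1/N}$.
\end{itemize}

\section{Reduction to a single passage}\label{sec:passage}

\subsection{The lens transform}

For $|t|<\pi/4$ set $s=\frac12\tan2t$ and $v=e^{is\partial_x^2}f$. The lens transform (see \cite{Ta}) states that
$e^{-itH}f(x)=(\cos2t)^{-1/2}e^{-isx^2}v(x/\cos2t)$. Consequently
\begin{equation}\label{eq:lens}
\NN_t(f)=(1+4s^2)\,\rho(s)\,e^{-is\partial_x^2}\big(|v|^{2k}v\big),\qquad
dt=\frac{ds}{1+4s^2},\qquad \rho(s)=(1+4s^2)^{\frac{k-2}2}.
\end{equation}
Up to constant phases, $e^{i\pi H/4}$ is $\F^{-1}$ and $e^{i\pi H/2}$ is the reflection. Hence
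\begin{equation}\label{eq:sym}
\F^{-1}\NN_t(f)=\NN_{t+\pi/4}(\F^{-1}f),\qquad \NN_{t+\pi/2}=\NN_t .
\end{equation}

\begin{lemma}\label{lem:tame}
Let $w\ge0$ be even, continuous, nondecreasing on $[0,\infty)$, and such that $w(2r)\lesssim w(r)$. If $\|f\|_\Sigma\le M$, then uniformly in $t$,
\[
\|w\,\F\NN_t(f)\|_2\lesssim\|w\hat f\|_2,\qquad \|w\,\NN_t(f)\|_2\lesssim\|wf\|_2 .
\]
\end{lemma}

\begin{proof}
The Sobolev and dispersive inequalities give $\|v\|_\infty\lesssim\jap s^{-1/2}$. For $r>0$ define $v_r$ by $\hat v_r=\zeta(5\xi/r)\hat v$. Then $|v_r|^{2k}v_r$ has frequencies in $[-r,r]$, and it differs from $|v|^{2k}v$ pointwise by $O(\jap s^{-k}|v-v_r|)$. By \eqref{eq:lens},
\[
\|\F\NN_t(f)\|_{L^2(|\xi|>r)}\lesssim\|\hat f\|_{L^2(|\xi|>r/10)} .
\]
The first inequality now follows from the identity
$\|wh\|_2^2=w(0)^2\|h\|_2^2+\int_0^\infty\|h\|_{L^2(|\xi|>r)}^2\,d(w^2)(r)$.
The second follows from the first and \eqref{eq:sym}.
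\end{proof}

Apply Gronwall's inequality with the weights $\min(w,j)$ and let $j\to\infty$. This shows that, along a solution, $\|wf\|_2$ and $\|w\hat f\|_2$ change by at most a constant factor on time intervals of bounded length.

\subsection{Passages and fluxes}

A \emph{passage} is a function $g(s,\xi)$ on $\R^2$ with $\sup_s\|g(s)\|_\Sigma\le M$, of one of two kinds. A \emph{static} passage does not depend on $s$. A \emph{nonlinear} passage solves
\begin{equation}\label{eq:passage}
i\partial_sg=\lambda\rho(s)\,e^{is\xi^2}\F\big(|v|^{2k}v\big),\qquad v(s)=\F^{-1}\big(e^{-is\xi^2}g(s)\big).
\end{equation}
We use the notation $v$ for both kinds. The factor $\ell$ is that of (RS) for static passages and that of (NLS) for nonlinear ones.

Let $E_s(g)=\frac1{k+1}\int|v|^{2k+2}dx$. For a symmetric operator $A$, bounded from $\Sigma$ to $L^2$, and an interval $J$, define the \emph{flux}
\[
\Phi_J(A)=\int_J\rho(s)\,dE_s(g(s))[iAg(s)]\,ds,\qquad\Phi=\Phi_\R .
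\]
Here $dE_s(g)[h]=2\operatorname{Re}\jap{e^{is\xi^2}\F(|v|^{2k}v),h}$.

Let $f$ be a solution, and let $g$ denote \emph{either $\hat f$ or $f$}. Formulas \eqref{eq:lens} and \eqref{eq:sym} give the following.
\begin{itemize}
\item For (RS), $\frac d{dt}\jap{Ag,g}=\frac{2\lambda}\pi\Phi(A)$, where $\Phi$ is the flux of the static passage $g(t)$.
\item For (NLS), the time axis is divided into intervals of length $\pi/2$, on each of which $g$ is a nonlinear passage after a change of the time variable. (The intervals for $f$ are those for $\hat f$ shifted by $\pi/4$.) The increment of $\jap{Ag,g}$ over $s\in J$ is $\lambda\Phi_J(A)$.
\end{itemize}

\subsection{Envelopes}

Fix a passage and a positive number $\tau\ge\|w_Rg(0)\|_2$. For a function $h(s,\xi)$ set
\[
h^*(\xi)=|h(0,\xi)|+\int_\R|\partial_sh(s,\xi)|\,ds,\qquad
[h]=\|\omega h^*\|_2+\tau^{-1}\|h^*\|_{L^2(|\xi|\ge R/50)} .
\]
Then $|h(s,\xi)|\le h^*(\xi)$ and $\|h^*\|_1+\|h^*\|_2\lesssim[h]$.

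\begin{lemma}\label{lem:env}
We have $[g]\lesssim1$. If $\tau\lesssim1/R$ and $\|g(0)\|_{H^N}\lesssim R_0^{N-1}$, then $[\partial_\xi g]\lesssim R_0^{1-1/N}\tau^{-1/N}$.
\end{lemma}

\begin{proof}
Let $h$ be $g(0)$ or $\jap s^2\partial_sg(s)$. By \eqref{eq:lens}, Lemma \ref{lem:tame} and the remark following it,
\[
\|\jap\xi h\|_2\lesssim1,\qquad\|w_Rh\|_2\lesssim\tau,\qquad\|h\|_{H^N}\lesssim\|g(0)\|_{H^N}.
\]
Minkowski's inequality gives the first claim. On each unit interval $I$ we have
$\|h'\|_{L^2(I)}\lesssim\|h\|_{L^2(I)}^{1-1/N}\|h\|_{H^N(I)}^{1/N}$. Summing over intervals with H\"older's inequality,
\begin{equation}\label{eq:GN}
\|\jap\xi^{1-\frac1N}h'\|_2\lesssim\|\jap\xi h\|_2^{1-\frac1N}\|h\|_{H^N}^{\frac1N},\qquad
\|h'\|_{L^2(|\xi|\ge r)}\lesssim\|h\|_{L^2(|\xi|\ge r)}^{1-\frac1N}\|h\|_{H^N}^{\frac1N}.
\end{equation}
Since $\omega\le R^{1/N}\jap\xi^{1-1/N}$ and $R\lesssim1/\tau$, the second claim follows.
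\end{proof}

\section{Multilinear estimates}

Let $n=2k+2$ and $\eps_j=(-1)^{j+1}$. For even $p$ define
\[
\Pi_p=\Big\{\xi\in\R^p:\sum\eps_j\xi_j=0\Big\},\qquad\Omega=\sum\eps_j\xi_j^2,
\]
and
\[
\Lambda_s(m;h_1,\dots,h_p)=(2\pi)^{1-p/2}\int_{\Pi_p}e^{-is\Omega}\,m(\xi)\,h_1(s,\xi_1)\overline{h_2(s,\xi_2)}\cdots\overline{h_p(s,\xi_p)}\,d\xi_1\cdots d\xi_{p-1}.
\]
Thus $(k+1)E_s(g)=\Lambda_s(1;g,\dots,g)$ with $p=n$. Whenever we relabel the coordinates, each keeps its sign $\eps_j$.

\subsection{The geometry of the resonances}

Given $\xi_1,\dots,\xi_4$, let $\Delta$ be the maximum of $|\xi_{j_1}-\xi_{j_2}|^{1/2}|\xi_{j_3}-\xi_{j_4}|^{1/2}$ over the three ways of pairing them. If we sort the four numbers, and pair the first with the third and the second with the fourth, we see that
\begin{equation}\label{eq:three}
\text{three of }\xi_1,\dots,\xi_4\text{ lie in an interval of length }\Delta .
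\end{equation}

In this subsection $\xi\in\Pi_n$ and $\max|\xi_j|\ge R$, so at least two coordinates have modulus $\ge R/5$. Set
\[
W(\xi)=R^{-3}\max\ \omega(\xi_3)\,\omega(\xi_4)\big(\omega(\xi_5)+\Delta\big).
\]
The maximum is over all relabelings with $|\xi_1|,|\xi_2|\ge R/5$, and $\omega(\xi_5)$ is read as $1$ if $n=4$.

Let $0<\theta\le1/100$. We call $\xi$ \emph{$\theta$-clustered} if there is a set $S$ of indices such that
\[
|\xi_j|\le\theta R\ \text{ for }j\notin S,\qquad D:=\max_{i,j\in S}|\xi_i-\xi_j|\le\theta R .
\]
In that case $|\xi_j|\ge(1-\theta)R$ for $j\in S$, so $S$ is unique. The relation $\sum\eps_j\xi_j=0$ forces $S$ to be \emph{balanced}, meaning that $\sum_{j\in S}\eps_j=0$.

\begin{lemma}\label{lem:geom}
With constants depending only on $\theta$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\xi$ is not $\theta$-clustered, then $1\lesssim R^{-2}|\Omega|+W$.
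\item If $\xi$ is $\theta$-clustered and $\xi_*$ is its third largest coordinate in modulus, then
\[
R^{-1}D+R^{-2}\omega(\xi_*)\lesssim R^{-2}|\Omega|+W .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a sequence of pairs $(\xi,R)$ along which $\Omega=o(R^2)$ and $W\to0$. It suffices to show that $\xi$ is eventually $\theta$-clustered along a subsequence. Label the coordinates by decreasing modulus. Since $W\to0$, we have $\xi_5,\xi_6=o(R)$ if $n=6$, and along a subsequence either $\xi_4=o(R)$ or $\Delta=o(R)$.

Suppose that $\xi_4=o(R)$. The three largest coordinates cannot all carry the same sign $\eps_j$, because $\Omega=o(R^2)$. Let $y,z$ be the two that do. The remaining one equals $y+z+o(R)$, so $\max(|y|,|z|)\ge R/3$ and
\[
\pm\Omega=-2yz+o(R)\max(|y|,|z|).
\]
Hence $\min(|y|,|z|)=o(R)$, and $\xi$ is clustered with $|S|=2$.

Suppose that $\Delta=o(R)$. By \eqref{eq:three}, three of the four largest coordinates equal $y+o(R)$ for some $y$. Let $e\in\{\pm1,\pm3\}$ be the sum of their signs, and $\eps$ the sign of the remaining one. That coordinate equals $-\eps ey+o(R)$. So $|y|\ge R/4$ and $\Omega=e(1+\eps e)y^2+o(y^2)$. Hence $\eps e=-1$, and $\xi$ is clustered with $|S|=4$.

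(ii) In the definition of $W$, take $\xi_1,\xi_2$ from $S$ and $\xi_3,\xi_4$ from its complement. Then $\Delta\ge R/2$, so
\begin{equation}\label{eq:lowlow}
\omega(\xi_i)\omega(\xi_j)\lesssim R^2W\qquad\text{for distinct }i,j\notin S .
\end{equation}
This gives $R^{-2}\omega(\xi_*)\lesssim W$ if $|S|=2$. If $|S|\ge4$, the same bound follows by taking the four largest coordinates in the definition of $W$.

It remains to bound $D$. If $|S|=6$, then $W\gtrsim1$. If $|S|=4$ and the coordinates in $S$ have $\Delta\ge D/4$, then $W\gtrsim D/R$. In the other cases we claim that $\eta=\sum_{j\in S}\eps_j\xi_j$ satisfies $|\eta|\ge D/2$. This is clear if $|S|=2$. If $|S|=4$, then by \eqref{eq:three} three coordinates of $S$ lie within $D/4$ of each other, and the fourth is at distance at least $3D/4$ from each of them. Since $S$ is balanced, the claim follows.

Let $y$ be one of the coordinates in $S$. Using $\sum_{j\notin S}\eps_j\xi_j=-\eta$, we find
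\[
\Omega=\eta\Big(2y-\sum_{j\notin S}\xi_j\Big)+\sum_{j\in S}\eps_j(\xi_j-y)^2-\sum_{\substack{i,j\notin S\\ i\ne j}}\eps_i\xi_i\xi_j .
\]
With \eqref{eq:lowlow} this gives $RD/2\le R|\eta|\le|\Omega|+4\theta RD+CR^2W$. The term $4\theta RD$ is absorbed by the left side.
\end{proof}

We call a measurable symbol $m$ on $\Pi_n$ \emph{good} if it is supported in $\{\max|\xi_j|\ge R\}$ and
\[
|m|\lesssim\min\big(1,\ R^{-2}|\Omega|+W\big).
\]

\subsection{Estimates with positive kernels}

The next lemma restates the standard bilinear and Strichartz estimates on the line. For $p=4$ write $\|\varphi\|=\|\varphi\|_1+\|\varphi\|_2$, and for $p\ge6$ write $\|\varphi\|=\|\varphi\|_1$.

\begin{lemma}\label{lem:kernel}
Let $p\in\{4,6,10\}$ and $\varphi,F_1,\dots,F_p\ge0$. For any labeling of the coordinates,
\begin{align}
\int_{\Pi_p}\varphi(\Omega)\,\Delta\prod F_j(\xi_j)&\lesssim\|\varphi\|\prod_{j\le4}\|F_j\|_2\prod_{j>4}\|F_j\|_1,\label{eq:bil}\\
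\int_{\Pi_p}\varphi(\Omega)\prod F_j(\xi_j)&\lesssim\|\varphi\|\prod_{j\le6}\|F_j\|_2\prod_{j>6}\|F_j\|_1.\label{eq:str}
\end{align}
\end{lemma}

\begin{proof}
By approximation we may take all the functions continuous and compactly supported. Push the measure $\Delta\prod F_j\,d\xi$, or $\prod F_j\,d\xi$, forward under the map $\xi\mapsto\sum\eps_j(\xi_j,\xi_j^2)$ from $\R^p$ to $\R^2$. If the image has a density bounded by $B$, then the integral is at most $B\|\varphi\|_1$.

The map $(\xi_1,\xi_2)\mapsto\eps_1(\xi_1,\xi_1^2)+\eps_2(\xi_2,\xi_2^2)$ is at most two-to-one off the diagonal, and has Jacobian $2|\xi_1-\xi_2|$. So the image of $|\xi_1-\xi_2|^{1/2}F_1F_2$ has a density with $L^2$ norm $\lesssim\|F_1\|_2\|F_2\|_2$. The convolution of two $L^2$ functions and of finite measures is bounded, which proves \eqref{eq:bil}.

By Plancherel's theorem and the $L^6_{s,x}$ Strichartz estimate, the image of $F_1F_2F_3$ has a density with $L^2$ norm $\lesssim\|F_1\|_2\|F_2\|_2\|F_3\|_2$. This proves \eqref{eq:str} for $p\ge6$ in the same way.

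For $p=4$, consider the image of the measure $\prod F_j$ on $\Pi_4$ under $\Omega$. Its Fourier transform is a multiple of $s\mapsto\int v_1v_2v_3v_4\,dx$, where $v_j$ is the free wave with datum $\F^{-1}F_j$, or its conjugate. By the $L^8_sL^4_x$ Strichartz estimate this function has $L^2$ norm $\lesssim\prod\|F_j\|_2$. The Cauchy--Schwarz inequality gives \eqref{eq:str}.
\end{proof}

\subsection{The normal form}

Let $\gamma(s)=\rho(s)\zeta(s/L)$. For nonlinear passages we take $L=R^{10}$. For static passages $L\ge1$ is arbitrary.

\begin{prop}\label{prop:multi}
Let $h_1,\dots,h_n$ all be equal to $g$, except possibly one, which equals $\partial_\xi g$. Set $q=[\partial_\xi g]$ if there is such an exception and $q=1$ otherwise.
\begin{enumerate}[label=(\roman*)]
\item If the passage is nonlinear, $|m|\lesssim1$, and $m$ is supported in $\{\max|\xi_j|\ge R\}$, then for every interval $J$,
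\[
\Big|\int_J\gamma(s)\Lambda_s(m;h_1,\dots,h_n)\,ds\Big|\lesssim R^{-1}\ell(R)\,q\tau^2 .
\]
\item If $m$ is good, then for both kinds of passage,
\[
\Big|\int_\R\gamma(s)\Lambda_s(m;h_1,\dots,h_n)\,ds\Big|\lesssim R^{-3}\ell(R)\,q\tau^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We allow $p\in\{n,2n-2\}$ factors $h_j$ of the type described. Since $h_j^*\in L^1\cap L^2$, all the integrals below converge absolutely.

\emph{Step 1: integration in time.} Let $\nu(s)$ have compact support and bounded variation. Then
\[
\Big|\int\nu(s)e^{-is\Omega}h_1\bar h_2\cdots\bar h_p\,ds\Big|\lesssim\varphi_\nu(\Omega)\prod h_j^*(\xi_j).
\]
In the static case we may take $\varphi_\nu=|\hat\nu|$. In the nonlinear case we may take $\varphi_\nu(\Omega)=\min(\|\nu\|_1,\|\nu\|_{BV}/|\Omega|)$, by one integration by parts; here $\|\nu\|_{BV}$ is the total variation. Set
\[
\tilde\varphi_\nu(\Omega)=\varphi_\nu(\Omega)\min\big(1,(R^2/|\Omega|)^{3/8}\big).
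\]
We shall use $\nu=\gamma,\gamma'$ in the static case, and $\nu=\gamma1_J,\gamma',\rho\gamma$ in the nonlinear case. For these choices,
\begin{equation}\label{eq:phinorm}
\|\tilde\varphi_\nu\|\lesssim\ell(R).
\end{equation}
Indeed, the $L^2$ part of this norm is needed only when $k=1$. In the static case, \eqref{eq:phinorm} follows from scaling if $k=2$, and from $\|\gamma\|_{H^2}\lesssim1$ if $k=1$. In the nonlinear case it follows from $\|\nu\|_{BV}\lesssim1$, together with $\|\nu\|_1\lesssim L$ if $k=2$ and $\|\nu\|_1\lesssim\log L$ if $k=1$.

\emph{Step 2: bounded symbols.} Let $X=\max|\xi_j|$. We claim that
\begin{equation}\label{eq:crude}
\int_{\Pi_p\cap\{X\ge R/5\}}\varphi_\nu(\Omega)\prod h_j^*\lesssim R^{-1}\ell(R)\,q\tau^2 .
\end{equation}
Label the coordinates by decreasing modulus. Then $|\xi_2|\ge X/9\ge R/50$, so the $L^2$ norms of the first two factors supply $\tau^2$. Where $|\xi_3|\ge X/20$ we have $1\lesssim R^{-1}(R/X)^{3/4}\omega(\xi_3)$, and we apply \eqref{eq:str}. Elsewhere $\Delta\gtrsim X$, so $1\lesssim R^{-1}(R/X)^{3/4}\Delta$, and we apply \eqref{eq:bil}. Since $|\Omega|\le pX^2$, the factor $(R/X)^{3/4}$ lets us replace $\varphi_\nu$ by $\tilde\varphi_\nu$ in both regions. This proves \eqref{eq:crude}, and hence (i).

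\emph{Step 3: good symbols.} Write $m=m_1+m_2$, where $m_1$ is the restriction of $m$ to the set where $R^{-2}|\Omega|<\min(1,W)$. Then $|m_1|\lesssim W$, and $\varphi_\gamma=\tilde\varphi_\gamma$ on its support. Apply \eqref{eq:str} to the first term in the definition of $W$ and \eqref{eq:bil} to the second. This bounds the contribution of $m_1$ by $CR^{-3}\ell(R)q\tau^2$.

Next, $m_2=\Omega m_3$ with $|m_3|\lesssim R^{-2}$. We write $\Omega e^{-is\Omega}=i\partial_se^{-is\Omega}$ and integrate by parts in $s$. When the derivative falls on $\gamma$, we use \eqref{eq:crude} with $p=n$ and $\nu=\gamma'$.

When it falls on a factor $h_j$, the passage is nonlinear and we insert \eqref{eq:passage}. Its right side is a multiple of
\[
\rho(s)\int_{\eta_1-\eta_2+\dots+\eta_{n-1}=\xi}e^{-is(\eta_1^2-\eta_2^2+\dots+\eta_{n-1}^2-\xi^2)}g(\eta_1)\overline{g(\eta_2)}\cdots g(\eta_{n-1}) .
\]
The phase is unchanged when $\xi$ and all the $\eta_i$ are translated by the same amount. So the $\xi$ derivative of this expression is the sum of the same expressions with one factor $g$ replaced by $\partial_\xi g$. In every case we obtain a form with $p=2n-2$ factors, at most one of them $\partial_\xi g$, whose symbol is $O(R^{-2})$ and supported in $\{X\ge R/5\}$. Now \eqref{eq:crude} with $\nu=\rho\gamma$ completes the proof.
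\end{proof}

The cutoff in time is harmless. Suppose that $Ag$ is supported in $|\xi|\ge R$ and $\|Ag(s)\|_2\lesssim q\tau$. Then Lemma \ref{lem:tame} gives
\begin{equation}\label{eq:cutoff}
\int\big|(\rho-\gamma)(s)\,dE_s(g)[iAg]\big|\,ds\lesssim\int_{|s|\ge L/2}\jap s^{-2}q\tau^2\,ds\lesssim L^{-1}q\tau^2 .
\end{equation}
From now on $L=R^{10}$ for both kinds of passage, unless stated otherwise.

\section{Upper bounds on the growth of Sobolev norms}

\begin{prop}\label{prop:flux}
Let $\chi$ be a real function vanishing on $[-R,R]$, with $|\chi|+R|\chi'|\lesssim1$. Then
$|\Phi(\chi)|\lesssim R^{-3}\ell(R)\tau^2$. For nonlinear passages we also have $|\Phi_J(\chi)|\lesssim R^{-1}\ell(R)\tau^2$ for every interval $J$.
\end{prop}

\begin{proof}
We have $(k+1)\,dE_s(g)[i\chi g]=i\Lambda_s(m;g,\dots,g)$ with $m=\sum\eps_j\chi(\xi_j)$. This symbol is bounded and supported in $\{\max|\xi_j|\ge R\}$. At a clustered point only the indices in $S$ contribute, and $|m|\lesssim D/R$ because $S$ is balanced. By Lemma \ref{lem:geom}, $m$ is good. Apply Proposition \ref{prop:multi} and \eqref{eq:cutoff}.
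\end{proof}

\begin{prop}\label{prop:front}
Let $g$ be $f$ or $\hat f$, and let $2\le R_0\le R\le\infty$. For $0\le t\le R_0^3/\ell(R_0)$,
\[
\big\|\min(|\xi|,R)^\sigma g(t)\big\|_2\lesssim\big\|\min(|\xi|,R)^\sigma g(0)\big\|_2+R_0^{\sigma-1}.
\]
\end{prop}

\begin{proof}
By monotone convergence we may assume $R<\infty$. Let $y(t)$ be the square of the left side. Let $K$ run over the numbers $2^jR_0\le R$ with $j\ge0$, and set
\[
V(\xi)=\sum_KK^{2\sigma}\big(1-\zeta(\xi/2K)\big).
\]
Define the weights $w_K$ with an exponent $N>\sigma$. Summing geometric series,
\[
V+\sum_KK^{2\sigma}w_K^2\lesssim\min(|\xi|,R)^{2\sigma}\lesssim V+R_0^{2\sigma-2}\xi^2 .
\]
Apply Proposition \ref{prop:flux} to each term of $V$. On a passage containing the time $t$ it gives $|\Phi(V)|\lesssim R_0^{-3}\ell(R_0)\,y(t)$. Recall that $y$ changes by at most a constant factor in bounded time, which takes care of the two incomplete passages at the ends of $[0,t]$ for (NLS). Therefore
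\[
y(t)\lesssim y(0)+R_0^{2\sigma-2}+R_0^{-3}\ell(R_0)\int_0^ty(t')\,dt',
\]
and Gronwall's inequality gives the result.
\end{proof}

\begin{thm}\label{thm:upper}
The bound \eqref{eq:upper} holds for $f_0\in\Sigma\cap H^\sigma$, and its analogue for $\|\jap x^\sigma f\|_2$ holds for $f_0\in\Sigma$ with $\jap x^\sigma f_0\in L^2$. For CR, \eqref{eq:upper} holds for all $f_0\in H^\sigma$.
\end{thm}

\begin{proof}
Take $R=\infty$ and $R_0=C(t\ell(t))^{1/3}$ in Proposition \ref{prop:front}.

For CR take $g=\hat f$. For a static passage, the bound $[g]\lesssim1$ uses only the conserved norm $\|f\|_{H^1}$. The condition $xf\in L^2$ entered Propositions \ref{prop:flux} and \ref{prop:front} only through \eqref{eq:cutoff}. In its place we let $L\to\infty$ in Proposition \ref{prop:multi}(ii). This is legitimate because, for $k=2$, the integral defining $\Phi(\chi)$ converges absolutely by the $L^6_{s,x}$ Strichartz estimate.
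\end{proof}

\section{Lower bounds on the growth of Sobolev norms}

\subsection{A monotonicity formula}

Fix $\beta\in C_c^\infty((1,5))$ with $0\le\beta\le1$ and $\beta=1$ on $[2,4]$. Define
\[
\beta_R(\xi)=\beta(\xi/R),\qquad\chi(\xi)=R^{-1}\xi\,\beta_R(\xi)^2,\qquad A=i\big(\chi\partial_\xi+\tfrac12\chi'\big).
\]
When $g=f$, the quantity $\jap{Ag,g}$ measures, up to sign, the momentum of the part of $f$ located at $x\sim R$. We show that its flux has a sign, and is larger by a factor $R$ than the fluxes of Proposition \ref{prop:flux}.

\begin{prop}\label{prop:mono}
Let $g$ be a passage with $\|g(0)\|_2\ge1/M$ and $1+[\partial_\xi g]\lesssim Q$. Then
\begin{equation}\label{eq:mono}
-\Phi(A)\ge cR^{-2}\|\beta_Rg(0)\|_2^2-CR^{-3}\ell(R)\,Q\tau^2 .
\end{equation}
For nonlinear passages we also have $|\Phi_J(A)|\lesssim R^{-1}\ell(R)Q\tau^2$ for every interval $J$.
\end{prop}

\begin{proof}
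Write $G=g(\xi_1)\overline{g(\xi_2)}\cdots\overline{g(\xi_n)}$, $\chi_j=\chi(\xi_j)$, $\chi_j'=\chi'(\xi_j)$ and $\partial_j=\partial_{\xi_j}$. Then
\begin{equation}\label{eq:start}
-(k+1)\,dE_s(g)[iAg]=(2\pi)^{-k}\int_{\Pi_n}e^{-is\Omega}\sum_j\big(\chi_j\partial_j+\tfrac12\chi_j'\big)G .
\end{equation}
The last assertion follows from this, Proposition \ref{prop:multi}(i) and \eqref{eq:cutoff}.

For \eqref{eq:mono}, we write $\equiv$ for equality up to finitely many forms of the kind estimated in Proposition \ref{prop:multi}(ii), with good symbols independent of $s$. Fix $\theta=1/100$.

\emph{Step 1: localization to clusters.} For a nonempty balanced set $S$ let
\[
\Gamma_S=\prod_{j\notin S}\zeta\Big(\frac{\xi_j}{\theta R}\Big)\prod_{i,j\in S}\zeta\Big(\frac{\xi_i-\xi_j}{\theta R}\Big).
\]
At every $\frac\theta2$-clustered point we have $\sum_S\Gamma_S=1$. By Lemma \ref{lem:geom}(i), we may therefore insert $\sum_S\Gamma_S$ into \eqref{eq:start}, up to $\equiv$. On the support of $\Gamma_S$ only the terms with $j\in S$ survive.

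Fix $S$ and an index $j_0\in S$ with $\eps_{j_0}=1$. Let
\[
Z=\sum_{j\in S}\partial_j,\qquad\eta=\sum_{j\in S}\eps_j\xi_j=O(D).
\]
The vector field $Z$ is tangent to $\Pi_n$, and $Z\Gamma_S=0$, $Z\Omega=2\eta$. We have
\[
\sum_{j\in S}\big(\chi_j\partial_j+\tfrac12\chi_j'\big)G
=Z(\chi_{j_0}G)+\sum_{j\in S}(\chi_j-\chi_{j_0})\partial_jG+\Big(\tfrac12\sum_{j\in S}\chi_j'-\chi_{j_0}'\Big)G .
\]
The coefficients $\chi_j-\chi_{j_0}$ are $O(D/R)$. The last coefficient is $O(D/R^2)$ if $|S|=2$. If $|S|\ge4$ it is $O(R^{-1})$, and then $R^{-1}\lesssim R^{-2}\omega(\xi_*)$. By Lemma \ref{lem:geom}(ii), all these coefficients become good symbols when multiplied by $\Gamma_S$. Integrating by parts in the first term, the contribution of $S$ to the integral in \eqref{eq:start} is
\[
\equiv I_S:=\int_{\Pi_n}2is\,\eta\,e^{-is\Omega}\,\Gamma_S\chi_{j_0}G .
\]

\emph{Step 2: the main term.} If $S$ contains all the indices, then $\eta=0$ and $I_S=0$. Otherwise choose $l\notin S$ with $\eps_l=-1$, and let $Y=\partial_{j_0}+\partial_l$. This field is tangent to $\Pi_n$, and
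\[
Y\eta=1,\qquad Y(\xi_{j_0}-\xi_l)=0,\qquad Ye^{-is\Omega}=-2is(\xi_{j_0}-\xi_l)e^{-is\Omega}.
\]
A second integration by parts gives
\[
I_S=\int_{\Pi_n}e^{-is\Omega}\,\frac{\Gamma_S\chi_{j_0}G+\eta\,Y(\Gamma_S\chi_{j_0}G)}{\xi_{j_0}-\xi_l}
\equiv\int_{\Pi_n}e^{-is\Omega}\,\frac{\Gamma_S\chi_{j_0}}{\xi_{j_0}-\xi_l}\,G,
\]
since $\eta/(\xi_{j_0}-\xi_l)=O(D/R)$. The remaining symbol is $O(R^{-1})$, so it is good if $|S|=4$.

Now let $S=\{j_0,j_1\}$. We claim that
\[
m_S=\frac{\Gamma_S\chi_{j_0}}{\xi_{j_0}-\xi_l}-\frac1R\beta_R(\xi_{j_0})\beta_R(\xi_{j_1})
\]
is good. It is $O(R^{-1})$ and supported in $\{\xi_{j_0}\ge R\}$. By Lemma \ref{lem:geom}, we need only examine the $\frac\theta2$-clustered points whose cluster has two elements. If that cluster is not $S$, both terms vanish. If it is $S$, then $\Gamma_S=1$, and the definition of $\chi$ gives $|m_S|\lesssim R^{-2}(D+|\xi_l|)$. The claim follows from Lemma \ref{lem:geom}(ii).

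There are $(k+1)^2$ balanced sets with two elements. Define $b$ by $\hat b=\beta_R\hat v$. Proposition \ref{prop:multi}(ii) and \eqref{eq:cutoff} now yield
\begin{equation}\label{eq:main}
-\Phi(A)=\frac{k+1}R\iint\gamma(s)\,|b|^2|v|^{2k}\,dx\,ds+O\big(R^{-3}\ell(R)Q\tau^2\big).
\end{equation}

\emph{Step 3: a lower bound for the main term.} Since $\|v(0)\|_2\ge1/M$ and $\|xv(0)\|_2\le M$, there is a point $x_0=O(1)$ with $|v(0,x_0)|\gtrsim1$. The function $v$ is bounded in $H^1$ and $\partial_sv$ is bounded in $H^{-1}$, so $v$ is uniformly H\"older continuous in $(s,x)$. Hence there is $c_1\in(0,\frac12)$ such that
\[
\gamma(s)|v(s,x)|^{2k}\gtrsim1\qquad\text{for }|s|\le c_1,\ |x-x_0|\le c_1 .
\]
Let $s_0=(Q/R)^{1/2}$. If $s_0>c_1$, then \eqref{eq:mono} follows, with a large $C$, from $\|\beta_Rg(0)\|_2\le\tau$ and the nonnegativity of the main term in \eqref{eq:main}. So assume $s_0\le c_1$, and fix $x$ with $|x-x_0|\le c_1$.

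For $h$ supported in $[R,5R]$, let $Uh(s)=\F^{-1}(e^{-is\xi^2}h)(x)$. Plancherel's theorem in the variable $\xi^2$, and an integration by parts in $\xi$, give
\[
\|Uh\|_{L^2_s}^2=\int\frac{|h|^2}{2\xi}\,d\xi\sim R^{-1}\|h\|_2^2,\qquad
\|s\,Uh\|_{L^2_s}\lesssim R^{-3/2}\|h\|_{H^1}.
\]
Moreover
\[
b(s,x)=U\big(\beta_Rg(0)\big)(s)+\int_0^sU\big(\beta_R\partial_sg(s')\big)(s)\,ds',
\]
where $\|\beta_Rg(0)\|_{H^1}\lesssim Q\tau$ and $\|\beta_R\partial_sg\|_2\lesssim\tau$. It follows that
\[
R^{1/2}\|b(\cdot,x)\|_{L^2(-s_0,s_0)}\ge c\|\beta_Rg(0)\|_2-C\frac{Q\tau}{Rs_0}-Cs_0\tau
=c\|\beta_Rg(0)\|_2-2C(Q/R)^{1/2}\tau .
\]
We square this, using $(y-z)_+^2\ge\frac12y^2-z^2$, and integrate in $x$. Inserting the result into \eqref{eq:main} proves \eqref{eq:mono}.
\end{proof}

\subsection{From spatial tails to high frequencies}

We now take $g=f$, so that the weights $\beta_R$ and $w_R$ act in the variable $x$.

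\begin{prop}\label{prop:drift}
Let $f$ be a solution with $\sup_t\|f(t)\|_\Sigma\le M$, $\|f_0\|_2\ge1/M$ and $\|f_0\|_{H^N}\le M$. For $2\le R_0\le R$ set
\[
\tau=\|w_Rf_0\|_2+R_0^{N-1}R^{-N},\qquad\kappa=\tau^{-2}\|\beta_Rf_0\|_2^2,\qquad Q=R_0^{1-1/N}\tau^{-1/N}.
\]
There are $c_0,C_0>0$, depending only on $M$ and $N$, with the following property. If
\begin{equation}\label{eq:cond}
Q\,\ell(R)\le c_0\kappa R\qquad\text{and}\qquad C_0\kappa^{-1}\tau^{-1/N}R^2\le t\le R_0^3/\ell(R_0),
\end{equation}
then, with $K=c_0\kappa tR^{-2}$,
\[
\|\xi\hat f(t)\|_{L^2(|\xi|\ge K)}\ge K\tau,\qquad\text{and hence}\qquad\|f(t)\|_{H^\sigma}\ge K^\sigma\tau .
\]
\end{prop}

\begin{proof}
Note that $\kappa\le1$, $R^{-N}\le\tau\lesssim1/R$ and $Q\gtrsim R_0$. Proposition \ref{prop:front} with $\sigma=N$, applied to $\hat f$ and to $f$, gives
\[
\|f(t')\|_{H^N}\lesssim R_0^{N-1},\qquad\|w_Rf(t')\|_2\lesssim\tau,\qquad 0\le t'\le t .
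\]
By Lemma \ref{lem:env}, Propositions \ref{prop:flux} and \ref{prop:mono} therefore apply to every passage that meets $[0,t]$, with $\tau$ replaced by a constant multiple.

First, the tail keeps its mass. Proposition \ref{prop:flux}, applied to $\beta_R^2$, gives for $0\le t'\le t$,
\[
\big|\,\|\beta_Rf(t')\|_2^2-\kappa\tau^2\big|\lesssim(tR^{-3}+R^{-1})\ell(R)\tau^2\lesssim QR^{-1}\ell(R)\tau^2\le c_0\kappa\tau^2 .
\]
If $c_0$ is small, then $\|\beta_Rf(t')\|_2^2\ge\kappa\tau^2/2$. By \eqref{eq:mono} and \eqref{eq:cond}, $-\Phi(A)\gtrsim\kappa\tau^2R^{-2}$ for every passage contained in $[0,t]$.

For (NLS), the two incomplete passages change $\jap{Af,f}$ by $O(R^{-1}\ell(R)Q\tau^2)=O(\kappa\tau^2)$. By \eqref{eq:GN}, $|\jap{Af_0,f_0}|\lesssim\tau^{2-1/N}$. If $C_0$ is large, both quantities are much smaller than $\kappa\tau^2tR^{-2}$. Therefore
\begin{equation}\label{eq:Alow}
|\jap{Af(t),f(t)}|\ge c_2\kappa\tau^2tR^{-2}=\frac{c_2}{c_0}K\tau^2,
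\end{equation}
with $c_2>0$ independent of $c_0$ and $C_0$. Taking $C_0$ large in terms of $c_0$, we may also assume $K\ge1$.

Write $f(t)=f_1+f_2$ with $\hat f_1=\zeta(\xi/2K)\hat f(t)$. Then $f_1'$ is the convolution of $f(t)$ with $K^2\phi_0(K\cdot)$, for a fixed Schwartz function $\phi_0$. Hence
\[
\|f_1'\|_{L^2(R,5R)}\lesssim K\|f(t)\|_{L^2(|x|\ge R/2)}+K(KR)^{-N}\lesssim K\tau .
\]
Since $\jap{Af,f}=\operatorname{Re}\jap{if',\chi f}$, we obtain
\[
|\jap{Af(t),f(t)}|\lesssim K\tau^2+\tau\|\xi\hat f(t)\|_{L^2(|\xi|\ge K)} .
\]
Comparing this with \eqref{eq:Alow} proves the proposition when $c_0$ is small enough.
\end{proof}

\subsection{Growth of individual solutions}

\begin{thm}\label{thm:every}
Let $f_0\in\Sigma\cap H^\infty$ and $a=\sup\{r:\jap x^rf_0\in L^2\}<\infty$. Then \eqref{eq:every} holds. If $\|f_0\|_{L^2(R\le|x|\le2R)}=R^{-a+o(1)}$, it holds with $\liminf$.
\end{thm}

\begin{proof}
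Fix $0<\delta<1/100$ and an integer $N\ge(a+1)/\delta$. By the definition of $a$, we have $\|w_Rf_0\|_2\lesssim R^{-a+\delta}$ for all $R$, and
\begin{equation}\label{eq:tail}
\|f_0\|_{L^2(2R\le|x|\le4R)}\ge R^{-a-\delta}
\end{equation}
for an unbounded set of $R$. Under the additional hypothesis, \eqref{eq:tail} holds for all large $R$.

Take a large $R$ satisfying \eqref{eq:tail}. The equations are invariant under $x\mapsto-x$, so we may assume $\|\beta_Rf_0\|_2\ge\frac12R^{-a-\delta}$. Let $R_0=R^{1-10\delta}$ and $t=R_0^3/\ell(R_0)$. Since $R_0^{N-1}R^{-N}\le R^{-a}$, the parameters in Proposition \ref{prop:drift} satisfy
\[
R^{-a-\delta}\lesssim\tau\lesssim R^{-a+\delta},\qquad\kappa\gtrsim R^{-4\delta},\qquad\tau^{-1/N}\lesssim R^\delta,\qquad Q\lesssim R^{1-9\delta}.
\]
So \eqref{eq:cond} holds for large $R$, and $K\ge R^{1-35\delta}$. We conclude that
\[
\|f(t)\|_{H^\sigma}\gtrsim R^{\sigma(1-35\delta)-a-\delta},\qquad t=R^{3-30\delta+o(1)} .
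\]
When $R$ ranges over all large numbers, so does $t$. Letting $\delta\to0$ proves both statements.
\end{proof}

\subsection{Growth of generic solutions}

\begin{thm}\label{thm:generic}
(i) For nonzero $f_0,\phi\in C_c^\infty$, the solutions $f^R$ with data $f_0+R^{-1}\phi(\cdot-3R)$ satisfy \eqref{eq:transfer} for all large $R$, at a time $t_R\sim R^3\ell(R)^{-7}$.

(ii) For any positive $\psi$ tending to $0$, \eqref{eq:generic} holds on a dense $G_\delta$ subset of $\Sigma\cap H^\sigma$. For (RS) it also holds on a dense $G_\delta$ subset of $H^\sigma$.
\end{thm}

\begin{proof}
(i) Constants may depend on $f_0$ and $\phi$. For large $R$, the solutions $f^R$ satisfy the standing hypotheses of Proposition \ref{prop:drift} with $N=4$ and with $M$ independent of $R$. For any $R_0\le R$ we have $\tau\sim1/R$ and $\kappa\sim1$.

Take $R_0=c_3R\ell(R)^{-2}$ and $t_R=R_0^3/\ell(R_0)$. Then $Q\ell(R)\lesssim c_3^{3/4}R$, so the first condition in \eqref{eq:cond} holds for a small fixed $c_3$. The second holds for large $R$, because $t_R\sim R^3\ell(R)^{-7}\gg R^{9/4}$. We obtain $K\sim R\ell(R)^{-7}$ and $K\tau\sim\ell(R)^{-7}$, which gives \eqref{eq:transfer}. We also obtain
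\begin{equation}\label{eq:last}
\|f^R(t_R)\|_{H^\sigma}\gtrsim R^{\sigma-1}\ell(R)^{-7\sigma}\gtrsim t_R^{(\sigma-1)/3}\ell(t_R)^{-7\sigma}.
\end{equation}

(ii) For $j\ge1$, let $\mathcal U_j$ be the set of data for which the quotient in \eqref{eq:generic} exceeds $j$ at some time $t>j$. For fixed $t$ the solution map is continuous with values in $L^2$, and the $H^\sigma$ norm is lower semicontinuous on $L^2$. So $\mathcal U_j$ is open.

Let $f_0,\phi\in C_c^\infty$ be nonzero. Since $\psi(t_R)\to0$, \eqref{eq:last} shows that $f_0+R^{-1}\phi(\cdot-3R)\in\mathcal U_j$ for all large $R$. As $R\to\infty$, the perturbation tends to zero in $H^\sigma$, and its norm in $L^2(x^2dx)$ tends to $3\|\phi\|_2$. We may choose $\|\phi\|_2$ as small as we like, so $\mathcal U_j$ is dense. By Baire's theorem $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set, and \eqref{eq:generic} holds on it.
\end{proof}

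\end{document}
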